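# Mirror symmetry for the Painlevé character varieties without handle calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beimler, Hu, Olsen and Shende proved that the wrapped Fukaya category of a generic Painlevé character variety is the derived category of the minimal resolution of the unipotent one. We give a short proof which treats all ten Painlevé types at once. The skeleton is read off from a degeneration to four coordinate planes, and the mirror is recognized by projecting a cubic surface from a line.

## 1. Introduction

Character varieties of curves are expected to come in mirror pairs [HT]. Among the smallest examples are the monodromy spaces of the Painlevé equations. For each of the ten Painlevé types these form a family of affine cubic surfaces [PS], whose generic member is smooth. Each family has a distinguished, most singular member $M^{\rm un}$, where the monodromies are unipotent. Table 1 lists the equations.

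As in [BHOS], a smooth affine variety is regarded as a Weinstein manifold by means of its Stein structure. We write $\mathrm{Fuk}$ for the idempotent-completed, $\mathbb Z$-graded wrapped Fukaya category over $\mathbb C$, with trivial background class. We write $\mathrm{Coh}$ for the bounded derived category. This article gives a new proof of the main theorem of [BHOS].

**Theorem 1.1.** *Let $M$ be any smooth Painlevé character variety, for instance a generic one. Let $\widetilde M^{\rm un}$ be the minimal resolution of the unipotent character variety of the same type. Then $\mathrm{Fuk}(M)\simeq \mathrm{Coh}(\widetilde M^{\rm un})$.*

The original proof starts from the surgery diagrams of [BO], which were computed by the method of [CM]. It converts them into toric models by handle calculus, one type at a time. It then computes the Fukaya categories using toric stacks, the results of [GL] and the McKay correspondence. Finally, it identifies the mirrors by eight calculations in blowup charts.

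Varolgüneş [Va] has since found a mirror for every affine log Calabi–Yau surface with a given toric model. His argument uses almost toric fibrations, the symplectic Torelli theorem, and the mirror theorem of Hacking and Keating [HK]. It does not identify the mirror with $\widetilde M^{\rm un}$. A large class of cluster varieties is treated in [HS].

We keep the plan of passing through a toric model, but use none of these results. Our starting point is a common normal form for the Painlevé cubics, in which the type is recorded by two integers $i\le j$. Set $k=\max(i,0)$ and

$$
\begin{aligned}
&m_1=(0,1),&& m_2=(1,0),&& m_3=(k,-1),&& m_4=(-1,0),\\
&d_1=1,&& d_2=j-k,&& d_3=1,&& d_4=k-i .
\end{aligned}
$$

These data define two spaces.

* Let $T^2=\mathrm{Hom}(\mathbb Z^2,S^1)$, and let $\Lambda_l=\ker(m_l)\times\mathbb R_{>0}m_l\subset T^*T^2$, a conormal to a closed geodesic. Define $\mathbf A$ by attaching Weinstein handles to $T^*T^2$ along $d_l$ distinct translates of each Legendrian circle $\Lambda_l^\infty$.
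* Let $X$ be the toric surface whose fan has rays $m_l$ and no two-dimensional cones. Its boundary components are $D_l\cong\mathbb C^*$. Blow up the point $-1\in D_l$ a total of $d_l$ times, each time on the strict transform of $D_l$. Define $\mathbf B$ by deleting the strict transforms of the $D_l$.

Theorem 1.1 is the composite of the following three statements.

**Theorem 1.2.** *$M$ is Liouville deformation equivalent to $\mathbf A$.*

**Theorem 1.3.** $\mathrm{Fuk}(\mathbf A)\simeq\mathrm{Coh}(\mathbf B)$.

**Theorem 1.4.** $\mathbf B\cong\widetilde M^{\rm un}$.

For Theorem 1.2 we degenerate $M$ to a cycle of four coordinate planes in $\mathbb C^4$. Near the origin we see $T^*T^2$, and along the $l$-th axis we see $d_l$ critical points of $|x|^2$. A circle symmetry determines their attaching circles. Such degenerations are familiar from [GHK], and we cut off small terms in the manner of [Mi, Ab, GS]. Skeleta of this shape were studied in [STW], and related surfaces in [Ke].

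Theorem 1.3 is not new: see [HK, GL, BHOS], and [Pa] for an approach by descent. We include a proof, from toric mirror symmetry and Orlov's blowup formula, which needs no stacks. The idea that each handle mirrors one blowup comes from [HK, GL].

For Theorem 1.4 we note that $\mathbf B$ and the cubic $M^{\rm un}$ carry the same conic fibration.

## 2. Recollections on the Painlevé cubics

Fix integers $-2\le i\le j$ with $j\in\{1,2\}$, and consider the surface

$$xyz+x^2+bx+g(y,z)=0,\qquad g=\sum_{\substack{i\le n\le j\\ n\ge0}}g_ny^n+\sum_{i\le n<0}g_nz^{-n}. \tag{1}$$

Call $(b,g)$ *admissible of type $(i,j)$* if $g_ig_j\neq0$, and if moreover $b\ne0$ when $i>0$. Table 1 presents the families of [PS], as recorded in [BHOS], in this form. All their members are admissible.

| type | $(i,j)$ | $b$ | $g$ | $M^{\rm un}$ |
|---|---|---|---|---|
| PI | $(1,1)$ | $1$ | $y$ | only member |
| PII | $(0,1)$ | $-1-a$ | $y+a$ | $a=1$ |
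| PII(FN) | $(0,1)$ | $-s$ | $y+1$ | $s=2$ |
| PIV | $(-1,1)$ | $-a^2-sa$ | $a^2(1+sa-y-z)$ | $a=1,\ s=2$ |
| PIII($D_8$) | $(2,2)$ | $1$ | $y^2$ | only member |
| PIII($D_7$) | $(1,2)$ | $a$ | $y^2+y$ | $a=1$ |
| PIII($D_6$) | $(0,2)$ | $1+aa'$ | $(y+a)(y+a')$ | $a=a'=1$ |
| PV(deg) | $(0,2)$ | $s$ | $y^2+s'y+1$ | $s=s'=2$ |
| PV | $(-1,2)$ | $-s-s'a$ | $y^2-(s'+sa)y-az+a^2+ss'a+1$ | $a=1,\ s=s'=2$ |
| PVI | $(-2,2)$ | $-s_1$ | $y^2+z^2-s_2y-s_3z+s_4$ | $s_1=s_2=s_3=8,\ s_4=28$ |

*Table 1. Here $a,a'\in\mathbb C^*$, and the other parameters lie in $\mathbb C$.*

The last seven rows are the usual equations, with $x$ and $y$ interchanged for PIII($D_8$). For the first three, put $x'=-(x+b+yz)$, the other root of the quadratic (1). Then (1) is equivalent to

$$xx'=g(y,z),\qquad yz=-(b+x+x').$$

When $g=y+c$, we can eliminate $y$ and rename $(x,-z,x')$ as $(x,y,z)$. This gives the usual equation $xyz-x-cy-z-b=0$.

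## 3. The toric model on the A-side

On $\mathbb C^4$, let $\phi=|x|^2$ and $\lambda=\frac12\sum|x_l|^2\,d\arg x_l$. The Liouville manifold of a smooth affine variety is the completion of its intersection with a large ball, and does not depend on the embedding [CE, Se]. For $0<\delta\le1$, put

$$V_\delta(b,g)=\{x_1x_3=\delta\, g(x_2,x_4),\quad x_2x_4=-\delta(b+x_1+x_3)\}. \tag{2}$$

Then $V_1(b,g)$ is the cubic (1). Rescaling $x_4$ identifies $V_\delta(b,g)$ with $V_1(b,\delta g(y,\delta z))$, an admissible cubic of the same type.

### 3.1. No critical points at infinity

**Lemma 3.1.** *Let $(b,g)$ range over a compact set of admissible pairs, and $\delta$ over $(0,1]$. There is an $R$ such that, wherever $|x|\ge R$, the surface $V_\delta(b,g)$ is smooth and $\phi$ has no critical points on it.*

*Proof.* At a singular or critical point $x\ne0$ there are $\tau,\mu,\nu\in\mathbb C$ with $\max(|\mu|,|\nu|)=1$ and

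$$\tau\bar x_1=\mu x_3+\delta\nu,\qquad \tau\bar x_3=\mu x_1+\delta\nu, \tag{3}$$

$$\tau\bar x_2=\nu x_4-\delta\mu\,\partial_2g,\qquad \tau\bar x_4=\nu x_2-\delta\mu\,\partial_4g. \tag{4}$$

Suppose $r=\max|x_l|$ is large. Multiplying these equations by the respective $x_l$ and adding, we obtain from (2)

$$\tau|x|^2=\delta\mu\,(2g-x_2\partial_2g-x_4\partial_4g)-\delta\nu\,(2b+x_1+x_3).$$

The quadratic terms of $g$ cancel, so $\tau=O(\delta/r)$.

Suppose first that $r=|x_1|$; the case $r=|x_3|$ is symmetric. By (3), $\mu=O(\delta/r)$, so $|\nu|=1$. By (4), $x_2,x_4=O(\delta)$. Now (2) gives $x_3=O(1/r)$ and $b+x_1+x_3=O(\delta)$, which is absurd.

Otherwise write $\{t,w\}=\{x_2,x_4\}$ with $|t|=r$. By (2), $w=O(\delta)$. Since $\partial_wg$ depends only on $w$, (4) gives

$$\nu=O\big(\delta\,(|w|+|\partial_wg|)/r\big)=O(\delta/r).$$

Thus $|\mu|=1$, and (3) gives $x_1,x_3=O(\delta|\nu|)$. Substituting into (2),

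$$g=O(|\nu|^2),\qquad w=-\delta\,(b+o(1))/t .$$

If $t=x_2$, or if $i\le0$, admissibility bounds $|g|$ away from zero, a contradiction. In the remaining case $w=x_2$, $i\in\{1,2\}$ and $b\ne0$. Then $|w|\asymp\delta/r$ and $|g|\asymp|w|^i$, while $\nu=O(\delta|w|^{i-1}/r)=O(|w|^i)$. Hence $|w|^i=O(|w|^{2i})$, which is impossible for large $r$. ∎

**Corollary 3.2.** *All smooth admissible cubics of a given type are Liouville deformation equivalent.*

*Proof.* The parameters giving singular surfaces form a constructible set. By Lemma 3.1 this set is closed, hence Zariski closed, so its complement is path connected. Along a path in the complement, intersect with the ball provided by Lemma 3.1. ∎

### 3.2. Cutting off the equations

We may therefore take $b=-1$ and $g=x_2^kG(x_2,x_4)$, where $G=1-x_2^{d_2}-x_4^{d_4}$. Here and below, a term $t^{d_l}$ is omitted when $d_l=0$. Note that $d_4>0$ forces $k=0$. Fix $R\ge4$ as in Lemma 3.1, and a small $\epsilon>0$.

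Choose a smooth map $\rho:\mathbb C\to\mathbb C$ with $|\rho(t)|\le|t|$, which vanishes for $|t|\le2\epsilon$ and equals $t$ for $|t|\ge\frac12$. For $s\in[0,1]$, put $\rho_s=(1-s)\,\mathrm{id}+s\rho$ and

$$W_s=\{\,|x|\le R:\quad x_1x_3=\delta x_2^k\,G(\rho_sx_2,\rho_sx_4),\quad x_2x_4=\delta(1-\rho_sx_1-\rho_sx_3)\,\}.$$

Thus $W_0=V_\delta\cap\{|x|\le R\}$.

**Lemma 3.3.** *For small $\delta$, the $(W_s,\lambda)$ form a smooth family of Liouville domains. Near each point, either $W_s$ is a complex submanifold or its Liouville field $Z$ satisfies $d\phi(Z)>0$.*

*Proof.* *The center.* Where all $|x_l|<2\epsilon$, the equations are holomorphic and force every $x_l\neq0$. In the basis $d\log x_l$, their logarithmic differentials are within $O(\epsilon)$ of $(1,-k,1,0)$ and $(0,1,0,1)$. For small $\epsilon$ they are independent, so $W_s$ is a complex submanifold.

*The legs.* Suppose $|x_l|>\epsilon/2$. With indices modulo $4$, write

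$$t=x_l,\qquad t'=x_{l+2},\qquad (w,w')=(x_{l-1},x_{l+1}).$$

One equation can be solved for $t'$. After substituting into the other, we have

$$t'=\delta\,\sigma(t,w,w'),\qquad ww'=\eta\, f(t,w,w').$$

Here $\eta=\delta^{1+k}$ for $l=4$, and $\eta=\delta$ otherwise. The functions $\sigma,f$ and their derivatives are bounded uniformly in $s$ and $\delta$. Moreover

$$f(t,0,0)=t^e\,(1-\rho_s(t)^{d_l})+O(\delta),$$

where $e=0,k,0,-k$ for $l=1,2,3,4$. We fix a large constant $K$, then take $\delta$ small, and distinguish two regions.

(a) Suppose $\max(|w|,|w'|)\ge K\eta$. Differentiating the equations shows that $W_s$ is cut out transversally, with tangent plane within $O(\delta+1/K)$ of the complex plane

$$\Pi=\{dt'=0,\quad w'\,dw+w\,dw'=0\}.$$

In particular $W_s$ is symplectic. The position vector $x$ lies within $O(\sqrt\delta)$ of $\Pi$, because $t'=O(\delta)$ and $\min(|w|,|w'|)=O(\sqrt\delta)$. Now $Z$ is the symplectic projection of $x/2$ to the tangent plane. So $Z=x/2+O(\sqrt\delta+1/K)$, and $d\phi(Z)>0$.

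(b) Suppose $\max(|w|,|w'|)<K\eta$. Then $f=O(K^2\eta)$. Hence $d_l>0$, $\eta=\delta$, and $t$ is close to a $d_l$-th root of unity $\zeta$. Here each $\rho_s$ in the equations is complex linear, and $\partial f/\partial t\ne0$. So $W_s$ is a complex submanifold, with local coordinates $w,w'$.

In region (b), $|x|$ is close to $1$. The boundary $|x|=R$ therefore lies in region (a), where $Z$ points outward. ∎

By Lemmas 3.1 and 3.3, $V_\delta$ is smooth and is Liouville deformation equivalent to the completion of $W_1$.

### 3.3. The skeleton

*Proof of Theorem 1.2.* By Corollary 3.2 it remains to identify $W_1$. Where $W_1$ is complex, $Z$ is a positive multiple of the gradient of $\phi$. So $Z$ is gradient-like for $\phi$ everywhere, and we need only find the critical points and attaching circles.

*The torus.* Let $T^2$ act on $\mathbb C^4$ with weights $m_1,\dots,m_4$. The moment map is $p=\frac12\sum|x_l|^2m_l$. In the center, $W_1$ coincides with

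$$O=\{x_1x_3=\delta x_2^k,\quad x_2x_4=\delta\},$$

a free orbit of the complexified torus. In logarithmic coordinates on $O$, the map $p$ is the gradient of $\phi/4$. This function is strictly convex and superlinear, since the $m_l$ positively span $\mathbb R^2$. Hence $p$ and the angle coordinates $\theta$ identify $(O,\lambda)$ with $(T^*T^2,p\,d\theta)$.

The only critical locus of $\phi$ on $O$ is its minimum, the zero section, where $|x|=O(\sqrt\delta)$. Thus $W_1\cap\{|x|\le\epsilon\}$ is a Liouville domain with completion $T^*T^2$.

*The symmetry.* Let $N_l\subset W_1$ be the open set where $|x_l|>\epsilon/2$ and the other three coordinates have modulus less than $2\epsilon$. On $N_l$, the cutoffs of those three coordinates vanish. So the circle $S_l=\ker m_l$ preserves $N_l$ and $\lambda$. It acts on $w,w'$ with weights $\pm1,\mp1$. If $v_l$ generates $S_l$, the Hamiltonian is

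$$h=\langle p,v_l\rangle=\pm\tfrac12(|w|^2-|w'|^2)+O(\delta^2).$$

Since $h=\lambda(v_l)$, we have $Zh=h$.

*The critical points.* All other critical points lie in the regions (b). There $f=t^e(1-t^{d_l})$ exactly. Put $(w,w')=\delta(a,a')$ with $|a|,|a'|\le K$. Then $t=\zeta+\kappa\delta aa'+O(\delta^2)$ for some $\kappa\ne0$, and

$$(\phi-1)/\delta=2\,\mathrm{Re}(\bar\zeta\kappa\,aa')+O(\delta)\qquad\text{in the } C^2 \text{ norm}.$$

So each $\zeta$ contributes exactly one critical point, which is nondegenerate of index two. Being unique, it is fixed by $S_l$, so it has $w=w'=0$ and $t=\zeta$. Thus $N_l$ contains $d_l$ critical points. They have a common critical value: there is only one if $l$ is odd, and the value is $1+\delta^2$ if $l$ is even.

*The attaching circles.* Follow the stable disc of such a critical point backward along $Z$. Since $Zh=h$, we have $h=0$ on the disc as long as it stays in $N_l$. Together with $ww'=O(\delta)$, this makes every coordinate except $x_l$ of size $O(\sqrt\delta)$. So a trajectory can leave $N_l$ only through $|x_l|=\epsilon/2$, where already $|x|<\epsilon$. It cannot end at another critical point of $N_l$, as these have equal critical values.

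The disc therefore reaches the level $|x|=\epsilon$ inside $N_l$. It meets this level in an $S_l$-invariant circle, that is, in a single orbit. On this orbit, $\langle p,v_l\rangle=0$ and $p=\frac12\epsilon^2m_l+O(\delta)$. So $p$ is a positive multiple of $m_l$, and the orbit is a translate of $\Lambda_l^\infty$.

Thus $W_1$ is obtained from $T^*T^2$ by attaching handles along $d_l$ distinct translates of each $\Lambda_l^\infty$. Any two such links are Legendrian isotopic, by sliding the translates. Hence $W_1$ is Weinstein deformation equivalent to $\mathbf A$ [CE]. ∎

## 4. Mirror symmetry for the toric model

We use three standard facts. All functors are derived, and we identify $\mathrm{Loc}(S^1)=\mathrm{QCoh}(\mathbb C^*)$ by monodromy.

**(I) Microsheaves** ([GPS3, Thm. 1.4], [NS]). Let $\mathbb L$ be the relative skeleton of a stably polarized Weinstein manifold $A$ with a Legendrian stop. It carries a sheaf of categories $\mu sh$, whose sections in a cotangent bundle are the sheaves microsupported in $\mathbb L$. The compact objects of $\mu sh(\mathbb L)$ form the opposite of the partially wrapped category, and linking discs corepresent microstalks. Removing the stop is the quotient by linking discs [GPS2]. Consequently, $\mathrm{Fuk}(A)^{\rm op}$ is the category of compact objects in the subcategory of $\mu sh(\mathbb L)$ vanishing on the ends of $\mathbb L$.

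**(II) Smooth Lagrangians** ([Gu]). On a smooth Lagrangian, $\mu sh$ is the sheaf of local systems twisted by the Gauss map to $U/O$. The generator of $\pi_2(U/O)=\mathbb Z/2$ twists by the sign $-1$.

**(III) Toric mirror symmetry** ([FLTZ, Ku], [GS, §7]). Let $\Lambda=T^2\cup\bigcup_l\Lambda_l$. There is an equivalence $\mathrm{Sh}_\Lambda(T^2)\simeq\mathrm{QCoh}(X)$. Under it, the microlocalization $e_l:\mathrm{Sh}_\Lambda(T^2)\to\mathrm{Loc}(S^1)$ along $\Lambda_l$ becomes restriction to $D_l$, up to a shift.

Place a stop along each $\Lambda_l^\infty$, so that the relative skeleton is $\Lambda$. In the associated Liouville sector, the $l$-th end is the zero section of a collar $T^*(S^1\times[0,1])$ [El, GPS1]. The conormal lift of a circle $S^1\times\{s\}$, with either coorientation, is a Reeb pushoff of $\Lambda_l^\infty$. Reeb pushoffs are translates. We may therefore build $\mathbf A$ by attaching handles along $d_l$ such lifts, proceeding outward and keeping the stop.

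The resulting relative skeleton $\mathbb L$ is $\Lambda$ with $d_l$ discs glued to the $l$-th cylinder. Near that cylinder we make all choices, including the trivializations of $\mu sh$, invariant under $S_l$.

Let $\iota:\{-1\}\to\mathbb C^*$ be the inclusion. The next lemma is the observation about spin structures made in [BHOS].

**Lemma 4.1.** *The translation-invariant frame of $T^*T^2$ extends over the handles. For the resulting polarization, the restriction of microsheaves from a core disc to its boundary is $\iota_*:\mathrm{Vect}\to\mathrm{Loc}(S^1)$.*

*Proof.* Along the boundary of the disc, the tangent planes are constant in the invariant frame. Compared with a frame defined on the whole disc, an invariant frame of these planes winds once around $SO(2)$. This loop is contractible in $U(2)$, so the frame extends as a unitary frame. The loop is nontrivial in $\pi_1(SO)$, so the Gauss map of the disc represents the generator of $\pi_2(U/O)$. By (II), the restriction has monodromy $-1$. ∎

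This polarization is a trivial bundle, so its background class is zero. The grading is the only possible one, since $H^1(\mathbf A;\mathbb Z)=0$.

**Lemma 4.2.** *Let $D$ be a smooth curve in a smooth surface $P$, and let $\iota:\{q\}\to D$ be a point. Let $\pi:P'\to P$ be the blowup at $q$, and $D'$ the strict transform of $D$. Then $\mathrm{QCoh}(P')$ is equivalent to the category of triples*

$$\big(F\in\mathrm{QCoh}(P),\quad V\in\mathrm{Vect},\quad a:\iota_*V\to F|_D\big).$$

*The triple corresponding to $G$ has $F=\pi_*G$ and $\mathrm{cone}(a)=G|_{D'}$.*

*Proof.* Let $E$ be the exceptional curve, so that $\pi^*D=D'+E$. Tensor $G$ with the sequence $0\to\mathcal O_E(-1)\to\mathcal O_{D'+E}\to\mathcal O_{D'}\to0$ and push forward to $D$. We obtain a triangle

$$\iota_*R\Gamma(E,G|_E(-1))\to(\pi_*G)|_D\to G|_{D'},$$

which defines the functor. It sends $\pi^*F$ to $(F,0)$, and $\mathcal O_E(-1)\otimes V$ to $(0,V[-1])$.

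By Orlov's theorem [Or], objects of these two kinds form a semiorthogonal decomposition of $\mathrm{QCoh}(P')$, with no morphisms from the first kind to the second. Their images form such a decomposition of the category of triples, and the functor is an equivalence on each piece.

It remains to compare morphisms in the other direction. For triples, $\mathrm{Hom}((0,V),(F,0))=\mathrm{Hom}_D(\iota_*V[1],F|_D)$, the identification being induced by $\mathrm{cone}(a)$. So we must show that restriction to $D'$ is an isomorphism on $\mathrm{Hom}(\mathcal O_E(-1),\pi^*F)$. The fiber of this restriction map is

$$\mathrm{Hom}(\mathcal O_E(-1),\pi^*F(-D'))=\mathrm{Hom}(\mathcal O_E,\pi^*F)=F|_q\otimes R\Gamma(E,\mathcal O_E(E))[-1]=0 .\qquad∎$$

*Proof of Theorem 1.3.* We attach the discs one at a time. We claim that, at each stage, microsheaves on the skeleton are quasicoherent sheaves on the corresponding blowup of $X$. We also claim that the restriction $e_l$ to the $l$-th end is restriction to the strict transform of $D_l$. Initially this is (III).

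Attach a further disc to the $l$-th end. Near the attaching circle, the skeleton is the zero section of $T^*(S^1\times\mathbb R)$ together with one conormal. A microsheaf there is a morphism of local systems on $S^1$, whose fiber is the microstalk along the conormal. Choose the coorientation so that this morphism goes from the side of the torus to the side of the end.

By Lemma 4.1, an extension over the disc is an identification of the fiber with some $\iota_*V$. By the sheaf property, the new category thus consists of triples $(F,V,a:\iota_*V\to e_lF)$, with $F$ in the old category. The new $e_l$ is $\mathrm{cone}(a)$, and the other ends are unchanged. By Lemma 4.2, this is the effect of blowing up $-1\in D_l$. The claim follows by induction.

The microsheaves on $\mathbb L$ which vanish on the ends now correspond to the complexes whose restrictions to the strict transforms vanish. These form $\mathrm{QCoh}(\mathbf B)$. As $\mathbf B$ is smooth, the compact objects form $\mathrm{Coh}(\mathbf B)$, which is equivalent to its opposite. We conclude by (I). ∎

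## 5. The toric model on the B-side

Choose coordinates $u,v$ on the torus of $X$ so that $(\mathrm{ord}\,v,\mathrm{ord}\,u)=m_l$ along $D_l$. Then $u$ defines a map $\mathbf B\to\mathbb P^1$. Put $d=d_2+d_4=j-i$, and

$$Y=(1+u)^{d_2}v^{-1},\qquad Y'=(1+u)^{d_4}v .$$

We describe $\mathbf B$ over three open sets.

**(B1)** Over $u\in\mathbb C^*$, the surface $\mathbf B$ is a resolution of $\{YY'=(1+u)^d\}$. Indeed, the blowups on $D_2$ and $D_4$ are toric in the coordinates $(1+u,v)$. They produce the rays $(1,n)$ for $-d_4\le n\le d_2$, which subdivide the cone of that surface.

**(B2)** Near $u=0$, we blow up $(u,Y)=(0,-1)$ and delete the strict transform of $\{u=0\}$. So $\mathbf B$ is the locus $Y\ne0$ in the plane with coordinates $u$ and $(1+Y)/u$. The same holds with $Y'$ in place of $Y$.

**(B3)** Near $u=\infty$, the function $\widetilde Y=u^{-j}Y$ restricts to the toric coordinate $(vu^k)^{-1}$ on $D_3$. So $\mathbf B$ is the locus $\widetilde Y\neq0$ in the plane with coordinates $1/u$ and $u(1+\widetilde Y)$.

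Now let $H=(1+u)^2/u$, and take the Laurent polynomials $\alpha,\beta,\Delta$ from Table 2. In every row, expanding gives

$$\Phi:=(z+\alpha)(y+\beta)-\Delta=\ell_+u+(yz+\ell_0)+\ell_-u^{-1},$$

with $\ell_\pm,\ell_0$ affine-linear in $y,z$. The substitution in the last column turns the unipotent equation of Table 1 into

$$M^{\rm un}=\{x^2+(yz+\ell_0)x+\ell_+\ell_-=0\}. \tag{5}$$

These identities are the only calculations in this section that are done row by row.

| $(i,j)$ | $\alpha$ | $\beta$ | $\Delta$ | $\ell_+$ | $\ell_0$ | $\ell_-$ | substitute for $(x,y,z)$ |
|---|---|---|---|---|---|---|---|
| $(1,1)$ | $u$ | $u^{-1}$ | $u^{-1}$ | $y$ | $1$ | $z-1$ | $(-x-1,-y,z)$ |
| $(0,1)$ | $1+u$ | $u^{-1}$ | $1+u^{-1}$ | $y$ | $y$ | $z$ | $(x+1,-y,-z-1)$ |
| $(-1,1)$ | $1+u$ | $1+u^{-1}$ | $H$ | $y$ | $y+z$ | $z$ | $(x+1,y+1,z+1)$ |
| $(2,2)$ | $u+u^{-1}$ | $0$ | $-1$ | $y$ | $1$ | $y$ | $(x,y,z)$ |
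| $(1,2)$ | $u+u^{-1}$ | $0$ | $-1-u$ | $y+1$ | $1$ | $y$ | $(x,y,z)$ |
| $(0,2)$ | $u+u^{-1}$ | $0$ | $-H$ | $y+1$ | $2$ | $y+1$ | $(x,y,z)$ |
| $(-1,2)$ | $H$ | $1+u$ | $(1+u)H$ | $y+z$ | $2y+z$ | $y$ | $(x+1,y+1,z+2)$ |
| $(-2,2)$ | $H$ | $H$ | $H^2$ | $y+z$ | $2y+2z$ | $y+z$ | $(x+2,y+2,z+2)$ |

*Table 2.*

We use the following features of the table.

* If $j=1$, then $\alpha-u$ and $\beta-u^{-1}$ are constant, and $\Delta=u^{-1}(1+u)^d$.
* If $j=2$, then $\alpha-u-u^{-1}$ is constant, and $\Delta=\pm u^n(1+u)^d$ for some $n$.

*Proof of Theorem 1.4.* Consider the family of conics

$$S=\{\ell_+u^2+(yz+\ell_0)u+\ell_-=0\}\subset\mathbb P^1_u\times\mathbb C^2_{y,z}.$$

The function $x=u\ell_+=-(yz+\ell_0)-\ell_-/u$ is regular on $S$ and satisfies (5). It defines a map $S\to M^{\rm un}$, which is proper because $S$ is proper over $\mathbb C^2_{y,z}$. Over the dense open set $\ell_+\ne0$, this map has the inverse $u=x/\ell_+$.

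We next compare $S$ with $\mathbf B$. Put $Y=-u^{j-1}(z+\alpha)$. Let $Y'$ be the multiple of $y+\beta$, by a signed power of $u$, for which $\Phi=0$ reads $YY'=(1+u)^d$. For $j=1$ this is $Y'=-u(y+\beta)$. Over $u\in\mathbb C^*$, we have now identified $S$ with the surface in (B1).

Near $u=\infty$, the equation of $S$ is $\Phi/u=0$, that is,

$$\widetilde Y\,y=(\beta z+\alpha\beta-\Delta)/u,\qquad \widetilde Y=-(z+\alpha)/u .$$

The right side of the first equation is regular at $u=\infty$. The function $\widetilde Y$ equals $-1$ on that fiber, and is nonzero on nearby fibers of $S$ because $YY'\neq0$ there. So we can solve for $y$, and $S$ is the locus $\widetilde Y\ne0$ in the plane with coordinates $1/u$ and $z$. Since $u(1+\widetilde Y)=-z-(\alpha-u)$, and $\alpha-u$ is regular at infinity, this is the chart (B3).

The same argument near $u=0$ gives the chart (B2). For $j=2$, solve for $y$ and use $(1+Y)/u=-z-(\alpha-u^{-1})$. For $j=1$, solve for $z$ and use $(1+Y')/u=-y-(\beta-u^{-1})$.

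We obtain proper birational maps $\mathbf B\to S\to M^{\rm un}$, so $\mathbf B$ is a resolution of $M^{\rm un}$. All the blowups defining $\mathbf B$ take place at smooth points of the polar divisor of $du\wedge dv/uv$. This form therefore extends to a nowhere vanishing form on $\mathbf B$. By adjunction $\mathbf B$ contains no $(-1)$-curve, and so the resolution is minimal. ∎

This completes the proof of Theorem 1.1.
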